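\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\Hn{\mathcal{H}^{n-1}}
\newcommand\Ln{\mathcal{L}^n}
\newcommand\calB{\mathcal{B}}
\newcommand\dist{\mathrm{dist}}
\newcommand\diam{\mathrm{diam}}
\newcommand\res{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large A short proof of the integral representation\\[1mm]
for functionals defined on $SBD^p$}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
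We give a short proof of the integral representation theorem of Conti, Focardi
and Iurlano for variational functionals on $SBD^p(\Omega)$. It works in every
dimension. The earlier proofs approximate functions with small jump set by
Sobolev functions and use Korn's inequality. We replace these tools by a cut-off
estimate, obtained from slicing and one dyadic stopping time. The volume and
surface densities are then identified by the same computation.
\end{minipage}
\end{center}

\section{Introduction}

A functional obtained by relaxation or as a $\Gamma$-limit is at first known
only through abstract properties. It is a measure in the set variable, it is
local and lower semicontinuous in the function variable, and it inherits growth
bounds. An integral representation theorem converts this information into energy
densities. We refer to \cite{BDM} for Sobolev spaces and to \cite{BCP} for
$SBV$. The global method of Bouchitt\'e, Fonseca, Leoni and Mascarenhas
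\cite{BFM,BFLM} covers these cases by one scheme, in which the densities are
limits of Dirichlet problems on small sets.

In geometrically linear models of fracture the energy controls only the strain
$Eu:=(Du+Du^T)/2$. The space $BD(\Omega)$ consists of the
$u\in L^1(\Omega;\R^n)$ for which $Eu$ is a finite measure. Such a function
belongs to $SBD^p(\Omega)$ if
\[
Eu=e(u)\,\Ln+[u]\odot\nu_u\,\Hn\res J_u,\qquad e(u)\in L^p,\qquad
\Hn(J_u)<\infty .
\]
Here $J_u$ is the jump set, $\nu_u$ its normal, and $[u]=u^+-u^-$ the jump. For
$B$ in the class $\calB(\Omega)$ of Borel subsets of $\Omega$ we write $|B|$ for
the Lebesgue measure and set
\[
G(u,B):=\int_B|e(u)|^p\,dx+\int_{J_u\cap B}(1+|[u]|)\,d\Hn .
\]
Functionals with linear growth on $SBD$ were represented by Ebobisse and Toader
\cite{ET}. The following theorem is due to Conti, Focardi and Iurlano
\cite[Theorem 1.1]{CFI} for $n=2$. It was extended to all $n$ by Crismale,
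Friedrich and Solombrino \cite{CFS}. Both papers state it for Lipschitz sets.

\begin{theorem}\label{t:main}
Let $n\ge2$, $p\in(1,\infty)$, $\alpha,\beta>0$, and let $\Omega\subset\R^n$ be
bounded and open. Assume that $F:SBD^p(\Omega)\times\calB(\Omega)\to[0,\infty)$
has the following properties, for all $u,v,u_j\in SBD^p(\Omega)$, all open
$A\subset\Omega$ and all $B\in\calB(\Omega)$:
\begin{enumerate}
\item\label{h:meas} $F(u,\cdot)$ is a Borel measure;
\item\label{h:lsc} $F(u,A)\le\liminf_jF(u_j,A)$ if $u_j\to u$ in
$L^1(\Omega;\R^n)$;
\item\label{h:loc} $F(u,A)=F(v,A)$ if $u=v$ almost everywhere in $A$;
\item\label{h:growth} $\alpha\,G(u,B)\le F(u,B)\le\beta\,(|B|+G(u,B))$.
\end{enumerate}
Then there exist Borel functions
$f:\Omega\times\R^n\times\R^{n\times n}\to[0,\infty)$ and
$g:\Omega\times\R^n\times\R^n\times S^{n-1}\to[0,\infty)$ such that, for all $u$
and $B$,
\begin{equation}\label{e:repr}
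F(u,B)=\int_Bf(x,u,\nabla u)\,dx+\int_{J_u\cap B}g(x,u^-,u^+,\nu_u)\,d\Hn .
\end{equation}
\end{theorem}

The densities are given by the usual cell formulas, see \eqref{e:deff} and
\eqref{e:defg}. Notation is as in \cite{AFP,ACD}. The classical facts on $BD$
that we use are stated in Section~\ref{s:prel}.

The difficulty in Theorem~\ref{t:main} is to join $u$ to its blow-up $u_0$
across a thin annulus. A cut-off function produces the term $\int|u-u_0|^p$,
which the energy does not control. In $SBV$ one truncates the values of $u-u_0$
and uses the Poincar\'e inequality of \cite{DCL}, but this operation destroys
the bound on the strain. The proof in \cite{CFI} replaces $u$ by a Sobolev
function outside a small set. It uses finite elements on an infinite mesh
adapted to $u$, an iterated covering argument, a reflection at jump points, and
Korn's inequality. The proof in \cite{CFS} takes the Sobolev approximation and
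the Korn inequality from Cagnetti, Chambolle and Scardia \cite{CCS}, whose work
builds on \cite{CCF,CCI}; see also \cite{Fr} for the planar case.

Our observation is that no control of the gradient is needed. It suffices to set
$w=u-u_0$ equal to zero on a suitable union of cubes. We take the maximal dyadic
cubes $q$, of side $r$, with $G(w,q)>\theta r^{n-1}$. Their total perimeter is
controlled by the energy. On each cube which survives this selection $w$ is close
in measure to an affine function. The errors form a geometric series along
nested cubes, so $w$ is controlled in $L^p$ and in $L^\infty$ on the remaining
set. Neighboring cubes are never compared. This gives the cut-off estimate of
Section~\ref{s:cutoff}, which requires only smallness in measure of $w$.
Section~\ref{s:jump} provides this smallness at jump points, and
Section~\ref{s:repr} treats the volume and surface terms together. We use
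neither a Sobolev approximation, nor Korn's inequality in $L^p$, nor a
compactness or closure theorem in $SBD$. In turn, we do not recover the Korn
inequalities of \cite{CFI,CCS}, and we do not discuss the $GSBD^p$ theorem of
\cite{CFS}.

Several ideas are borrowed. The scheme of Section~\ref{s:repr} and
Lemma~\ref{l:global} come from \cite{BFM,BFLM}. Lemma~\ref{l:rigid} is a weak
form of the Korn--Poincar\'e inequality of Chambolle, Conti and Francfort
\cite{CCF}. Like theirs, it is proved by slicing from the vertices of a simplex;
see \cite[Lemma 2.7]{Co} for the smooth case. The stopping time is that of
Calder\'on and Zygmund, and the summation over scales is that of Morrey and
Campanato. Discarding balls or cubes which contain much jump is common in this
subject \cite{CFI,CCI,CCS}. The summation in Lemma~\ref{l:jump} follows
\cite[Section 3.3]{CFI}. The contribution of this note is the way these ideas
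are combined in Lemma~\ref{l:trunc} and Theorem~\ref{t:cutoff}, and the
resulting proof of Theorem~\ref{t:main}.

\section{Cut-off of \texorpdfstring{$SBD^p$}{SBDp} functions which are small in
measure}\label{s:cutoff}

This section is devoted to the following estimate. Unless stated otherwise, $c$
denotes constants which depend only on $n$ and $p$. Balls and cubes are open.

\begin{theorem}\label{t:cutoff}
Let $h,t\in(0,1]$ and let $U\subset V\subset\R^n$ be balls with
$\dist(U,\partial V)\ge5\sqrt n\,h$. Assume that $w\in SBD^p(V)$ obeys
\[
|\{x\in V:|w(x)|>t\}|\le h^n/2 .
\]
Then there is $z\in SBD^p(V)$, with compact support in $V$, such that $z=w$ in
$U$ and
\[
G(z,V\setminus U)\le c\,G(w,V\setminus U)+c\,(t/h)^p\,|V\setminus U| .
\]
\end{theorem}

\subsection{Preliminaries}\label{s:prel}

Besides the covering and derivation theorems of Besicovitch
\cite[Theorems 2.19 and 2.22]{AFP}, we use four standard facts.

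\medskip\noindent
(A) \emph{Structure} \cite[Section 4]{ACD}. For $v\in BD$ the singular part
$E^sv$ of $Ev$ is the sum of $[v]\odot\nu_v\,\Hn\res J_v$ and of a measure which
vanishes on sets of finite $\Hn$ measure. Moreover
$|[v]|/\sqrt2\le|[v]\odot\nu_v|\le|[v]|$. Hence, if $E^sv$ is concentrated on a
Borel set $\Sigma$ with $\Hn(\Sigma)<\infty$, then $v\in SBD$ and
\begin{equation}\label{e:sigma}
\int_{J_v}(1+|[v]|)\,d\Hn\le\Hn(\Sigma)+\sqrt2\,|E^sv|(\Sigma).
\end{equation}
It also follows that the surface part of $G$ is subadditive in the function, and
that for $u,v\in SBD^p$
\begin{equation}\label{e:elem}
G(u+v,B)\le2^{p-1}\big(G(u,B)+G(v,B)\big),\qquad |Eu|(B)\le|B|+G(u,B).
\end{equation}

\noindent
(B) \emph{Slicing} \cite[Sections 3 and 4]{ACD}. Let $K$ be open and convex,
$w\in SBD(K)$ and $\xi\in\R^n\setminus\{0\}$. For $\Hn$-a.e.\ $y\in\xi^\perp$
such that the line $y+\R\xi$ does not meet $J_w$, the function
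$s\mapsto w(y+s\xi)\cdot\xi$ is in $W^{1,1}(\{s:y+s\xi\in K\})$, with derivative
$e(w)(y+s\xi)\xi\cdot\xi$.

\medskip\noindent
(C) \emph{Traces and Poincar\'e's inequality} \cite[Chapter II]{Te}, \cite{Ba}.
Let $q$ be a cube of side $r$ with outer normal $\nu_q$, and let $w\in BD(q)$.
Then $w$ has a trace in $L^1(\partial q;\R^n)$, its extension by zero satisfies
$E(w\chi_q)=Ew\res q-w\odot\nu_q\,\Hn\res\partial q$, and there is an affine
function $b$ with
\[
\frac1r\int_q|w-b|\,dx+\int_{\partial q}|w-b|\,d\Hn\le c\,|Ew|(q).
\]
If $w\in BD(\R^n)$ vanishes outside a ball of radius $r$, then
$\|w\|_{L^1}\le c\,r\,|Ew|(\R^n)$.

\medskip\noindent
(D) \emph{Blow-up} \cite[Section 3 and Theorem 7.4]{ACD},
\cite[Theorem 2.83]{AFP}. For $x_0,a,b\in\R^n$, $\xi\in\R^{n\times n}$ and
$\nu\in S^{n-1}$ let
\[
\ell_{x_0,a,\xi}(x):=a+\xi(x-x_0),\qquad
j_{x_0,a,b,\nu}(x):=\begin{cases}a&\text{if }(x-x_0)\cdot\nu\le0,\\
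b&\text{if }(x-x_0)\cdot\nu>0.\end{cases}
\]
Let $u\in SBD^p(\Omega)$. For $\Ln$-a.e.\ $x_0\in\Omega$ the function
$u_0:=\ell_{x_0,u(x_0),\nabla u(x_0)}$ satisfies
$\int_{B_\eps(x_0)}|u-u_0|\,dx=o(\eps^{n+1})$. For $\Hn$-a.e.\ $x_0\in J_u$ the
function $u_0:=j_{x_0,u^-(x_0),u^+(x_0),\nu_u(x_0)}$ satisfies
$\int_{B_\eps(x_0)}|u-u_0|\,dx=o(\eps^n)$, the measures
$\Hn\res\eps^{-1}(J_u-x_0)$ converge locally weakly$^*$ to
$\Hn\res\nu_u(x_0)^\perp$, and
$\int_{B_\eps(x_0)}|e(u)|^p\,dx=o(\eps^{n-1})$.

\subsection{Approximation in measure by affine functions}

\begin{lemma}\label{l:affine}
Let $a:\R^n\to\R^n$ be affine and $\eta>0$. If $|a|\le\lambda$ on a measurable
set $S\subset B_r(x_0)$ with $|S|\ge\eta r^n$, then
$\sup_{B_r(x_0)}|a|+r|\nabla a|\le c\lambda/\eta$.
\end{lemma}

\begin{proof}
If a component $a_i$ is not constant, then $S$ lies in a slab of width
$2\lambda/|\nabla a_i|$, so that $\eta r^n\le c\,r^{n-1}\lambda/|\nabla a_i|$.
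This bounds $\nabla a$. The bound on $a$ follows by comparing with a point of
$S$.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $K_*\subset\R^n$ be nonempty, bounded, open and convex. There is
$c_*=c_*(K_*)\ge1$ with the following property. For every $K=x_0+rK_*$ with
$r>0$, every $w\in SBD^p(K)$ and every $\lambda>0$ there is an affine function
$a$ such that
\[
|\{x\in K:|w(x)-a(x)|>\lambda\}|\le c_*\,r\Big(\Hn(J_w\cap K)
+\frac1\lambda\int_K|e(w)|\,dx\Big).
\]
\end{lemma}

\begin{proof}
By scaling we assume $K=K_*$, and we allow $c$ to depend on $K_*$. Let $M$ be
the quantity in parentheses. Fix a Borel representative of $w$ and set
\[
D(x,y):=(w(x)-w(y))\cdot(x-y).
\]
Let $0<|\xi|\le\diam K$. Projections do not increase $\Hn$, so the points
$y\in K$ for which $y+\R\xi$ meets $J_w\cap K$ are contained in a set of volume
at most $c\,\Hn(J_w\cap K)$. For almost every other $y\in K\cap(K-\xi)$, (B)
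gives
\[
|D(y+\xi,y)|\le|\xi|^2\int_0^1|e(w)|(y+s\xi)\,ds .
\]
The integral of the right-hand side over $K\cap(K-\xi)$ is at most
$c\int_K|e(w)|\,dx$. We apply Chebyshev's inequality in $y$ and integrate in
$\xi$, to obtain
\[
\mathcal{L}^{2n}\big(\{(x,y)\in K\times K:|D(x,y)|>\lambda\}\big)\le cM .
\]

Fix small balls $B^0,\dots,B^n\subset K$ around the vertices of a nondegenerate
simplex, so that for all $y_i\in B^i$ the matrix with rows
$y_1-y_0,\dots,y_n-y_0$ has an inverse bounded by $c$. By Fubini's theorem we
can choose $y_i\in B^i$ with $|\{x\in K:|D(x,y_i)|>\lambda\}|\le cM$ for
$i=0,\dots,n$. The equations
\[
a(x)\cdot(y_i-y_0)=w(y_0)\cdot(x-y_0)-w(y_i)\cdot(x-y_i),\qquad i=1,\dots,n,
\]
define an affine function $a$, and
\[
(w(x)-a(x))\cdot(y_i-y_0)=D(x,y_0)-D(x,y_i).
\]
Thus $|w-a|\le c\lambda$ outside a set of measure at most $cM$. It remains to
replace $\lambda$ by $\lambda/c$.
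\end{proof}

\subsection{Truncation}

\begin{lemma}\label{l:trunc}
Let $h,t\in(0,1]$, let $Q$ be a cube of side $h$, and let $w\in SBD^p(Q)$ obey
$|\{x\in Q:|w(x)|>t\}|\le|Q|/2$. Then there is an open set $\omega\subset Q$
such that $w\chi_\omega$, extended by zero, belongs to $SBD^p(\R^n)$, and
\begin{gather}
\int_{Q\setminus\omega}|w|^p\,dx\le c\,t^p|Q|+c\,h^p\int_Q|e(w)|^p\,dx,
\label{e:truncLp}\\
G(w\chi_\omega,\R^n)\le c\,G(w,Q).\label{e:truncG}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta:=2^{-n-3}/c_*$, where $c_*$ is the constant of Lemma~\ref{l:rigid}
for the unit cube. We consider the cubes $q$ obtained from $Q$ by repeated
dyadic subdivision, including $Q$ itself, and denote their sides by $r_q$. Call
$q$ \emph{heavy} if
\[
G(w,q)>\theta\,r_q^{n-1},
\]
and \emph{good} if it is not contained in any heavy cube. The maximal heavy
cubes $q_i$ are pairwise disjoint. We define
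\[
\omega:=\bigcup_iq_i,\qquad
\lambda_q:=\frac{r_q}\theta\Big(\frac th+\fint_q|e(w)|\,dx\Big),\qquad
\Lambda_q:=\sum_{q'\supseteq q}\lambda_{q'} .
\]

We first estimate $w$ on a good cube $q$. Both $\Hn(J_w\cap q)$ and
$\lambda_q^{-1}\int_q|e(w)|\,dx$ are at most $\theta r_q^{n-1}$. By
Lemma~\ref{l:rigid} there are an affine function $a_q$ and a set $N_q\subset q$
with
\[
|w-a_q|\le\lambda_q\ \text{ on }q\setminus N_q,\qquad |N_q|\le2^{-n-2}|q| .
\]
In particular, $N_q$ occupies at most one quarter of each child of $q$. If
$q\ne Q$, its parent $\hat q$ is good as well, and
$|a_q-a_{\hat q}|\le\lambda_q+\lambda_{\hat q}$ on at least one half of $q$. If
$q=Q$, then $|a_Q|\le t+\lambda_Q\le2\lambda_Q$ on at least one quarter of $Q$.
By Lemma~\ref{l:affine} these bounds hold on all of $q$, up to a factor $c$.
Summing along the cubes between $q$ and $Q$ we get $\sup_q|a_q|\le c\Lambda_q$.
Hence
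\begin{equation}\label{e:key}
|w|\le c\,\Lambda_q\quad\text{on }q\setminus N_q,\qquad
\text{for every good cube }q .
\end{equation}

We now prove \eqref{e:truncLp}. Almost every $x\in Q$ is a Lebesgue point of $w$
and lies, for each $k\ge0$, in a dyadic cube $q^k(x)$ of side $2^{-k}h$. If
$x\notin\omega$ all these cubes are good, and \eqref{e:key} yields
\[
|w(x)|\le c\sum_{k\ge0}\lambda_{q^k(x)} .
\]
By Jensen's inequality the $k$-th term, as a function of $x$, has $L^p(Q)$ norm
at most $\theta^{-1}2^{-k}(t|Q|^{1/p}+h\|e(w)\|_{L^p(Q)})$. Summation over $k$
gives \eqref{e:truncLp}.

We turn to \eqref{e:truncG}. On a good cube H\"older's inequality gives
$\fint_q|e(w)|\,dx\le r_q^{-1/p}$, so that
\[
\lambda_q\le\theta^{-1}\big(r_q/h+r_q^{1-1/p}\big).
\]
Since $p>1$ and $h\le1$, it follows that $\Lambda_q\le c$ for all good $q$. Each
$q_i$ is either $Q$ or a child of a good cube. By the assumption on $w$ or by
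\eqref{e:key}, respectively, $|w|\le c$ on at least one half of $q_i$.

Let $r_i$ be the side of $q_i$, and let $b_i$ be the affine function given by
(C) on $q_i$. By Chebyshev's inequality $|w-b_i|\le c\,r_i^{1-n}|Ew|(q_i)$ on at
least three quarters of $q_i$. Therefore $|b_i|\le c+c\,r_i^{1-n}|Ew|(q_i)$ on
at least one quarter of $q_i$. By Lemma~\ref{l:affine} the same holds on
$\overline q_i$, with a larger $c$. The trace estimate in (C) then gives
\begin{equation}\label{e:trace}
\int_{\partial q_i}(1+|w|)\,d\Hn\le c\,r_i^{n-1}+c\,|Ew|(q_i)\le c\,G(w,q_i).
\end{equation}
In the last step we used \eqref{e:elem} and
$|q_i|\le r_i^{n-1}\le\theta^{-1}G(w,q_i)$.

The series $w\chi_\omega=\sum_iw\chi_{q_i}$ converges in $L^1$. By (C) and
\eqref{e:trace} the series of the strains converges in total variation. Hence
$w\chi_\omega\in BD(\R^n)$ and $e(w\chi_\omega)=e(w)\chi_\omega$. The singular
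part of the strain is concentrated on
$\Sigma:=(J_w\cap Q)\cup\bigcup_i\partial q_i$. Both its mass and $\Hn(\Sigma)$
are at most $c\,G(w,Q)$, again by \eqref{e:trace}. We conclude by
\eqref{e:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cutoff}]
Let $\rho(x):=\dist(x,U)/(\sqrt n\,h)$ and $\varphi:=\min\{1,(3-\rho)_+\}$. Then
$|\nabla\varphi|\le1/h$, and $\nabla\varphi=0$ outside $L:=\{2\le\rho\le3\}$.
Consider the finitely many cubes $Q$ of the grid $h\Z^n$ whose closures meet
$L$. They cover $L$ up to a null set, and their closures lie in
$\{1\le\rho\le4\}\subset V\setminus\overline U$. Lemma~\ref{l:trunc} applies in
each of them. Let $\omega$ be the union of the resulting sets.

The function $\tilde w:=w-w\chi_\omega$ belongs to $SBD^p(V)$ and equals $w$ in
$U$. Since the cubes are disjoint, \eqref{e:truncG} and \eqref{e:truncLp} give,
with $A:=V\setminus U$,
\[
G(\tilde w,A)\le c\,G(w,A),\qquad
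\int_L|\tilde w|^p\,dx\le c\,t^p|A|+c\,h^p\,G(w,A).
\]
We set $z:=\varphi\tilde w$. From
$Ez=\varphi E\tilde w+\tilde w\odot\nabla\varphi\,\Ln$ we obtain
$z\in SBD^p(V)$ and
$G(z,A)\le c\,G(\tilde w,A)+c\,h^{-p}\int_L|\tilde w|^p\,dx$, which is the
assertion.
\end{proof}

\section{Regularity of \texorpdfstring{$SBD^p$}{SBDp} functions at jump points}
\label{s:jump}

At a jump point we shall use Theorem~\ref{t:cutoff} with $h$ of order $\eps$, on
a ball of radius $\eps$. The remainder is then $o(\eps^{n-1})$ provided that
$t=o(\eps^{1-1/p})$. The blow-up converges in measure at this rate.

\begin{lemma}\label{l:jump}
Let $u\in SBD^p(\Omega)$ and $\gamma:=1-1/p$. For $\Hn$-a.e.\ $x_0\in J_u$, with
$u_0$ as in \textup{(D)}, and for every $\tau>0$,
\begin{equation}\label{e:rate}
|\{x\in B_\eps(x_0):|u(x)-u_0(x)|>\tau\eps^\gamma\}|=o(\eps^n)
\qquad\text{as }\eps\to0 .
\end{equation}
\end{lemma}

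\begin{proof}
Let $x_0$ be a jump point as in (D). We may assume $x_0=0$. Fix
$\sigma\in(0,1)$, and define the convex set
$K_*:=\{y\in B_1:y\cdot\nu_u(0)>\sigma|y|\}$. For large $k$ let $r_k:=2^{-k}$
and $K_k:=r_kK_*$. The closure of $K_*$ meets $\nu_u(0)^\perp$ only at the
origin. Hence (D) and H\"older's inequality give
\[
\Hn(J_u\cap K_k)=o(r_k^{n-1}),\qquad
\int_{K_k}|e(u)|\,dx=o(r_k^{n-1+\gamma}).
\]
We can therefore choose $\lambda_k>0$ with $\lambda_k=o(r_k^\gamma)$ and
$\lambda_k^{-1}\int_{K_k}|e(u)|\,dx=o(r_k^{n-1})$. By Lemma~\ref{l:rigid} there
are affine functions $a_k$ with
\begin{equation}\label{e:ak}
|\{x\in K_k:|u(x)-a_k(x)|>\lambda_k\}|=o(r_k^n).
\end{equation}

For large $k$ we thus have $|a_{k+1}-a_k|\le\lambda_k+\lambda_{k+1}$ on at least
one half of $K_{k+1}$. Lemma~\ref{l:affine} yields
\[
|a_{k+1}(0)-a_k(0)|=o(r_k^\gamma),\qquad
|\nabla a_{k+1}-\nabla a_k|=o(r_k^{\gamma-1}).
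\]
Similarly, by (D), for every $\delta>0$ and all large $k$ we have
$|a_k-u^+(0)|\le\delta$ on at least one half of $K_k$. Hence $a_k(0)\to u^+(0)$,
again by Lemma~\ref{l:affine}. We sum the first of the two estimates over the
indices from $k$ on, and the second over the indices below $k$. Since
$0<\gamma<1$, this gives $|a_k(0)-u^+(0)|=o(r_k^\gamma)$ and
$|\nabla a_k|=o(r_k^{\gamma-1})$. Therefore
$\sup_{K_k}|a_k-u^+(0)|=o(r_k^\gamma)$, and by \eqref{e:ak}
\[
|\{x\in K_k:|u(x)-u^+(0)|>\tau r_k^\gamma\}|=o(r_k^n)\qquad
\text{for every }\tau>0 .
\]
The same holds on $-K_k$ with $u^-(0)$. As $|B_1\setminus(K_*\cup-K_*)|\to0$ for
$\sigma\to0$, we obtain \eqref{e:rate} along $\eps=r_k$. For
$r_{k+1}<\eps\le r_k$ it suffices to use the estimate on $B_{r_k}$ with $\tau/2$
in place of $\tau$.
\end{proof}

\section{Integral representation}\label{s:repr}

\subsection{Preliminaries}

From now on $F$ is as in Theorem~\ref{t:main}. Finite Borel measures are outer
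regular. By \ref{h:meas} and \ref{h:loc}, if $u=v$ a.e.\ in an open set, then
$F(u,\cdot)=F(v,\cdot)$ on all its Borel subsets.

Let $B\subset\Omega$ be a ball. We call $v\in SBD^p(\Omega)$ \emph{admissible}
for $(u,B)$ if $v=u$ a.e.\ outside a compact subset of $B$, and set
\[
m(u,B):=\inf\{F(v,B):v\text{ admissible for }(u,B)\}\le F(u,B).
\]
With $\kappa_d$ the volume of the unit ball of $\R^d$, we define
\begin{align}
f(x_0,a,\xi)&:=\limsup_{\eps\to0}
\frac{m(\ell_{x_0,a,\xi},B_\eps(x_0))}{\kappa_n\eps^n},\label{e:deff}\\
g(x_0,a,b,\nu)&:=\limsup_{\eps\to0}
\frac{m(j_{x_0,a,b,\nu},B_\eps(x_0))}{\kappa_{n-1}\eps^{n-1}}.\label{e:defg}
\end{align}
Both are finite by \ref{h:growth}.

\begin{lemma}\label{l:global}
Let $u\in SBD^p(\Omega)$ and $\mu:=\Ln\res\Omega+\Hn\res J_u$. For $\mu$-a.e.\
$x\in\Omega$,
\[
\lim_{\eps\to0}\frac{F(u,B_\eps(x))-m(u,B_\eps(x))}{\mu(B_\eps(x))}=0 .
\]
\end{lemma}

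\begin{proof}
Fix $\tau>0$. Let $Z$ be the set of points which are centers of arbitrarily
small balls $B\subset\Omega$ with
\begin{equation}\label{e:gain}
F(v,B)<F(u,B)-\tau\mu(B)\qquad\text{for some $v$ admissible for }(u,B).
\end{equation}
It suffices to prove $\mu(Z)=0$. Property \eqref{e:gain} passes, with the same
$v$, to all balls $B'\subset B$ which are sufficiently close to $B$. Hence $Z$
is a countable intersection of open sets, and in its definition we may require
$\overline B\subset\Omega$ and $\mu(\partial B)=0$.

Let $\delta>0$. The Vitali--Besicovitch theorem provides finitely many disjoint
balls $B_i$ of radius less than $\delta$, which obey \eqref{e:gain} with
functions $v_i$, such that $\sum_i\mu(B_i)\ge\mu(Z)/2$. By locality
$u_\delta:=u+\sum_i(v_i-u)\in SBD^p(\Omega)$ satisfies
\[
F(u_\delta,\Omega)\le F(u,\Omega)-\tau\mu(Z)/2 .
\]
By (C), \eqref{e:elem}, \ref{h:growth} and $F(v_i,B_i)\le F(u,B_i)$,
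\[
\|u_\delta-u\|_{L^1}\le c\,\delta\sum_i\big(|Ev_i|(B_i)+|Eu|(B_i)\big)
\le c\,\delta\big(|\Omega|+\alpha^{-1}F(u,\Omega)\big).
\]
Thus $u_\delta\to u$ in $L^1$ as $\delta\to0$, and \ref{h:lsc} implies
$\mu(Z)=0$.
\end{proof}

Theorem~\ref{t:cutoff} allows us to change the boundary datum in $m$.

\begin{lemma}\label{l:compare}
Let $h,t\in(0,1]$ and let $U\subset V\subset\Omega$ be balls with
$\dist(U,\partial V)\ge5\sqrt n\,h$. If $u,v\in SBD^p(\Omega)$ obey
$|\{x\in V:|u(x)-v(x)|>t\}|\le h^n/2$, then, with $A:=V\setminus U$,
\begin{equation}\label{e:compare}
m(v,V)\le m(u,U)+c\,\beta\Big(|A|+G(u,A)+G(v,A)+(t/h)^p|A|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be given by Theorem~\ref{t:cutoff} for $w:=u-v$, and extend it by zero.
If $\zeta$ is admissible for $(u,U)$, then $\tilde\zeta:=v+z+(\zeta-u)$ is
admissible for $(v,V)$. It equals $\zeta$ in $U$ and $v+z$ in a neighborhood of
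$A$. Hence
\[
m(v,V)\le F(\tilde\zeta,V)\le F(\zeta,U)+\beta\big(|A|+G(v+z,A)\big).
\]
We estimate the last term by \eqref{e:elem} and Theorem~\ref{t:cutoff}, and take
the infimum over $\zeta$.
\end{proof}

\begin{lemma}\label{l:borel}
The functions $f$ and $g$ are Borel measurable.
\end{lemma}

\begin{proof}
Let $P$ stand for $(x,a,\xi)$ or for $(x,a,b,\nu)$, and let $u_P$ be the
corresponding boundary datum. For concentric balls we have
\[
m(u_P,B_\eps)\le m(u_P,B_{\eps'})+F(u_P,B_\eps\setminus B_{\eps'}),\qquad
\eps'<\eps,
\]
and the last term vanishes as $\eps'\uparrow\eps$. The upper limits in
\eqref{e:deff} and \eqref{e:defg} can therefore be taken along rational $\eps$.
It suffices to show that, for fixed $\eps\in(0,1)$, the function
$P\mapsto m(u_P,B_\eps(x))$ is upper semicontinuous on the set where
$\dist(x,\partial\Omega)>\eps$.

Let $P_k\to P$, with centers $x_k\to x$, and let $\zeta$ be admissible for
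$(u_P,B_\eps(x))$. For $s<1$ close to $1$ it is also admissible for $(u_P,U)$,
where $U:=B_{s\eps}(x)$. Since $u_{P_k}\to u_P$ in measure,
Lemma~\ref{l:compare} applies for large $k$ with $u=u_P$, $v=u_{P_k}$,
$V=B_\eps(x_k)$ and $t=h=(1-s)\eps/(6\sqrt n)$. The upper limit of the remainder
in \eqref{e:compare} involves only the volume of $B_\eps(x)\setminus U$ and the
area of its section by a hyperplane through $x$. Thus
\[
\limsup_{k\to\infty}m(u_{P_k},B_\eps(x_k))\le F(\zeta,B_\eps(x))+C(1-s),
\]
with $C$ independent of $s$. We let $s\uparrow1$ and take the infimum over
$\zeta$.
\end{proof}

\subsection{The volume and surface terms}

Fix $u\in SBD^p(\Omega)$ and let $\mu$ be as in Lemma~\ref{l:global}. By
\ref{h:growth}, $F(u,\cdot)$ is absolutely continuous with respect to $\mu$.

\begin{proposition}\label{p:density}
We have
\[
\frac{dF(u,\cdot)}{d\mu}(x_0)=
\begin{cases}
f(x_0,u(x_0),\nabla u(x_0))&\text{for $\Ln$-a.e.\ }x_0\in\Omega,\\
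g(x_0,u^-(x_0),u^+(x_0),\nu_u(x_0))&\text{for $\Hn$-a.e.\ }x_0\in J_u .
\end{cases}
\]
\end{proposition}

\begin{proof}
Set $d:=n$ in the first case and $d:=n-1$ in the second. Let $u_0$ be the
corresponding blow-up from (D), let $\gamma:=1-(n-d)/p$, and write
$B_\eps:=B_\eps(x_0)$. At almost every $x_0$ we have
$\mu(B_\eps)/(\kappa_d\eps^d)\to1$. By the Besicovitch derivation theorem,
Lemma~\ref{l:global} and the explicit form of $u_0$, we may assume that the
limits
\begin{gather}
L:=\frac{dF(u,\cdot)}{d\mu}(x_0)
=\lim_{\eps\to0}\frac{m(u,B_\eps)}{\kappa_d\eps^d},\label{e:L}\\
\Theta:=\lim_{\eps\to0}
\frac{|B_\eps|+G(u,B_\eps)+G(u_0,B_\eps)}{\kappa_d\eps^d}\label{e:Theta}
\end{gather}
exist and are finite. We may also assume \eqref{e:rate} with the present value
of $\gamma$. This follows from (D) and Chebyshev's inequality if $d=n$, and from
Lemma~\ref{l:jump} if $d=n-1$.

Fix $s\in(0,1)$ and $\tau>0$, and set
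\[
U:=B_{s\eps},\qquad V:=B_\eps,\qquad h:=\frac{(1-s)\eps}{5\sqrt n},\qquad
t:=\tau\eps^\gamma .
\]
By \eqref{e:rate}, for small $\eps$ Lemma~\ref{l:compare} applies to $u$ and
$u_0$ in both orders. With $R_\eps$ the remainder in \eqref{e:compare}, it gives
\[
m(u_0,B_\eps)\le m(u,B_{s\eps})+R_\eps,\qquad
m(u,B_\eps)\le m(u_0,B_{s\eps})+R_\eps .
\]
Since $p\gamma-p+n=d$, we have
$(t/h)^p|V\setminus U|\le c\,\tau^p(1-s)^{-p}\eps^d$. Together with
\eqref{e:Theta} this yields
\[
\limsup_{\eps\to0}\frac{R_\eps}{\kappa_d\eps^d}
\le c\,\beta\big(\Theta\,(1-s^d)+\tau^p(1-s)^{-p}\big).
\]
We divide both inequalities by $\kappa_d\eps^d$ and use \eqref{e:L}. Letting
first $\eps\to0$, then $\tau\to0$, and finally $s\to1$, we obtain
\[
\limsup_{\eps\to0}\frac{m(u_0,B_\eps)}{\kappa_d\eps^d}\le L\le
\liminf_{\eps\to0}\frac{m(u_0,B_\eps)}{\kappa_d\eps^d}.
\]
By \eqref{e:deff} and \eqref{e:defg} this is the assertion.
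\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
The functions $f$ and $g$ are finite, nonnegative and independent of $u$. They
are Borel measurable by Lemma~\ref{l:borel}. Integrating the identity of
Proposition~\ref{p:density} over $B$ with respect to $\mu$ gives \eqref{e:repr}.
\end{proof}

\begin{remark}
Lower semicontinuity and the lower bound in \ref{h:growth} were used only in
Lemma~\ref{l:global}. The last proof of the previous subsection also shows that
the upper limits in \eqref{e:deff} and \eqref{e:defg} are limits at almost all
of the arguments which occur in \eqref{e:repr}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACD} L.~Ambrosio, A.~Coscia, G.~Dal Maso, Fine properties of functions
with bounded deformation, \emph{Arch. Ration. Mech. Anal.} 139 (1997), 201--238.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded
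variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Ba} J.-F.~Babadjian, Traces of functions of bounded deformation,
\emph{Indiana Univ. Math. J.} 64 (2015), 1271--1290.

\bibitem{BFLM} G.~Bouchitt\'e, I.~Fonseca, G.~Leoni, L.~Mascarenhas, A global
method for relaxation in $W^{1,p}$ and in $SBV_p$, \emph{Arch. Ration. Mech.
Anal.} 165 (2002), 187--242.

\bibitem{BFM} G.~Bouchitt\'e, I.~Fonseca, L.~Mascarenhas, A global method for
relaxation, \emph{Arch. Ration. Mech. Anal.} 145 (1998), 51--98.

\bibitem{BCP} A.~Braides, V.~Chiad\`o Piat, Integral representation results for
functionals defined on $SBV(\Omega;\R^m)$, \emph{J. Math. Pures Appl.} 75
(1996), 595--626.

\bibitem{BDM} G.~Buttazzo, G.~Dal Maso, Integral representation and relaxation
of local functionals, \emph{Nonlinear Anal.} 9 (1985), 515--532.

\bibitem{CCS} F.~Cagnetti, A.~Chambolle, L.~Scardia, Korn and Poincar\'e--Korn
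inequalities for functions with a small jump set, \emph{Math. Ann.} 383 (2022),
1179--1216.

\bibitem{CCF} A.~Chambolle, S.~Conti, G.~Francfort, Korn--Poincar\'e
inequalities for functions with a small jump set, \emph{Indiana Univ. Math. J.}
65 (2016), 1373--1399.

\bibitem{CCI} A.~Chambolle, S.~Conti, F.~Iurlano, Approximation of functions
with small jump sets and existence of strong minimizers of Griffith's energy,
\emph{J. Math. Pures Appl.} 128 (2019), 119--139.

\bibitem{Co} S.~Conti, Lecture notes on geometric rigidity and Korn's inequality
in elasticity, arXiv:2612.14730 (2026).

\bibitem{CFI} S.~Conti, M.~Focardi, F.~Iurlano, Integral representation for
functionals defined on $SBD^p$ in dimension two, \emph{Arch. Ration. Mech.
Anal.} 223 (2017), 1337--1374; arXiv:1510.00145.

\bibitem{CFS} V.~Crismale, M.~Friedrich, F.~Solombrino, Integral representation
for energies in linear elasticity with surface discontinuities, \emph{Adv. Calc.
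Var.} 15 (2022), 705--733; arXiv:2005.06866.

\bibitem{DCL} E.~De Giorgi, M.~Carriero, A.~Leaci, Existence theorem for a
minimum problem with free discontinuity set, \emph{Arch. Ration. Mech. Anal.}
108 (1989), 195--218.

\bibitem{ET} F.~Ebobisse, R.~Toader, A note on the integral representation of
functionals in the space $SBD(\Omega)$, \emph{Rend. Mat. Appl.} 23 (2003),
189--201.

\bibitem{Fr} M.~Friedrich, A Korn-type inequality in $SBD$ for functions with
small jump sets, \emph{Math. Models Methods Appl. Sci.} 27 (2017), 2461--2484.

\bibitem{Te} R.~Temam, \emph{Probl\`emes math\'ematiques en plasticit\'e},
Gauthier-Villars, 1983.

\end{thebibliography}
\end{document}
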